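\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\begin{center}
{\LARGE\bf Dense orbits of parabolic automorphisms\\[3mm]
via the maximum principle}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A parabolic automorphism of a hyperk\"ahler manifold which maps each
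fiber of a Lagrangian fibration to itself has dense orbits in almost
every fiber. We give a short proof of this theorem of Amerik and
Verbitsky. It consists in applying the $dd^c$-lemma, averaging over the
fibers, and looking at a minimum point of a function on the base.
Neither projectivity of the manifold nor isotriviality of the fibration
plays a role. The same argument proves the stronger result of Amerik and
Cantat that the translation vector has generically maximal rank.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{K3 surfaces}

Consider a projective K3 surface with a genus one fibration, and an
automorphism of infinite order which sends every fiber to itself. An
iterate of it translates each smooth fiber. Identifying nearby fibers
with $\R^2/\Z^2$, we can describe this iterate by a vector $t(u)\in\R^2$
which depends real analytically on the point $u$ of the base. If the
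Jacobian of $t$ is not identically zero, Kronecker's theorem shows that
the orbits are dense in almost every fiber. This density was established
by Cantat \cite{Ca}. He deduced that two such automorphisms, attached to
different fibrations, generate a group which is ergodic on the surface.

In any dimension, then, it is enough to find one point where the
Jacobian of $t$ does not vanish. The purpose of this note is to show
that the maximum principle provides such a point.

\subsection{Hyperk\"ahler manifolds}

Let $M$ be a hyperk\"ahler manifold of maximal holonomy, not necessarily
projective; definitions are recalled in Section \ref{sec:basic}. An
automorphism $p$ {\bf preserves} a fibration $\pi:M\to X$ if
$\pi\circ p=\pi$. The following is the main theorem of Amerik and
Verbitsky \cite[Theorem A, Theorem 3.11]{AV}.

\begin{thmA}[see Theorem \ref{thm:main}]
Let $p$ be a parabolic automorphism of $M$ preserving a Lagrangian
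fibration $\pi:M\to X$. For all $x$ outside a meagre subset of $X$ of
measure zero, the fiber $\pi^{-1}(x)$ is a torus in which every orbit of
$p$ is dense for the euclidean topology.
\end{thmA}

We also include its application to ergodicity, which is deduced as in
\cite{Ca,AV}.

\begin{thmB}[see Subsection \ref{sub:ergodic}]
Let $p_1,p_2$ be parabolic automorphisms of $M$, each preserving a
Lagrangian fibration. If they fix different isotropic lines in
$H^{1,1}(M,\R)$, the group $\langle p_1,p_2\rangle$ is ergodic on $M$.
Consequently, a subgroup of $\Aut(M)$ containing an automorphism $p$ as
in Theorem A either fixes the isotropic line of $p$ or is ergodic.
\end{thmB}

\subsection{Earlier proofs and the present one}

In \cite{AV}, the orbit closures are shown to define a local subsystem
in the first cohomology of the fibers. Proper subsystems are then
excluded by Deligne's semisimplicity and global invariant cycle
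theorems. Isotrivial fibrations, whose monodromy can be reducible,
require a separate argument.

Amerik and Cantat \cite{AC} gave another proof, by showing that the
translation vector $t$ has generically maximal rank. For projective $M$
they compare two estimates of the growth of volumes under iteration. One
uses pluripotential theory, following Gauthier and Vigny, to control the
neighbourhoods of singular fibers. The other uses Verbitsky's theorem on
the cohomology of $M$. The non-projective case is reduced to the
projective one by degenerate twistor deformations. As explained in
\cite[\S 1.3]{AC}, the projective case can also be derived from results
of Bakker, Gao and Voisin, through the mixed Ax--Schanuel theorem.

We follow \cite{AC} in proving that $t$ has maximal rank, but use none
of these tools. Let $\omega$ be a Fubini--Study form on $X$. Since $p$
is parabolic, linear algebra and the $dd^c$-lemma give
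\[
p^*\alpha-\alpha=\pi^*\omega+dd^c\psi
\]
with $\alpha$ and $\psi$ smooth on $M$. Let $\varphi$ be the mean value
of $\psi$ on the smooth fibers. Averaging the equation shows that $dt$
is invertible wherever $\omega+dd^c\varphi$ is positive definite. This
happens at some point, because $\varphi$ is bounded. The trivial
inequality $|\varphi|\leq\max|\psi|$ thus takes the place of all
analysis near the singular fibers.

Several ingredients have precedents. On elliptic surfaces, Filip and
Tosatti \cite[\S 3]{FT} study parabolic automorphisms by means of
bounded potentials for classes of degree zero on the fibers, and of a
pairing with values in currents on the base. Our form
$\omega+dd^c\varphi$ is a close relative of these currents. That a
$(1,1)$-form can detect the rank of $t$ is familiar from the theory of
the Betti form (see \cite[\S 2]{DGH}). Adding a logarithmic term to keep
an extremum away from a divisor is a standard device in K\"ahler
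geometry, often called Tsuji's trick \cite{Ts}. Finally, the preliminary
Lemma \ref{lem:transl} is \cite[Proposition 3.8]{AV}, which rests on an
observation of Oguiso \cite{Og}. We prove it by a variant of the
computation in \cite[\S 5.1]{AV}.

\section{Basic notions}\label{sec:basic}

This section collects standard material, which underlies the earlier
proofs as well. We write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and
denote complex structure operators by $I$.

\subsection{The Beauville--Bogomolov--Fujiki form}

\begin{definition}
A {\bf hyperk\"ahler manifold} (of maximal holonomy) is a compact,
simply connected K\"ahler manifold $M$ whose holomorphic 2-forms are the
multiples of one symplectic form $\Omega$. We put $\dim_\CC M=2n$. The
volume form $\Omega^n\wedge\bar\Omega^n$ defines an $\Aut(M)$-invariant
probability measure on $M$.
\end{definition}

\begin{theorem}[\cite{Be,Fu}]
There are an $\Aut(M)$-invariant symmetric bilinear form $q$ on
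$H^2(M,\R)$ and a constant $c>0$ such that
\begin{equation}\label{eq:fujiki}
\int_M a^{2n}=c\,q(a,a)^n\qquad\text{for all }a\in H^2(M,\R).
\end{equation}
On $V:=H^{1,1}(M,\R)$ the form $q$ is non-degenerate, of signature
$(1,\dim V-1)$.
\end{theorem}

\begin{definition}
An automorphism $p$ of $M$ is {\bf parabolic} if $p^*$ fixes exactly one
isotropic line in $V$, and fixes no vector $a\in V$ with $q(a,a)>0$.
\end{definition}

\subsection{Lagrangian fibrations}

\begin{definition}
A {\bf Lagrangian fibration} is a holomorphic surjection $\pi:M\to X$
onto a normal variety, with connected Lagrangian fibers.
\end{definition}

The base $X$ is an irreducible projective variety of dimension $n$,
whether or not $M$ is projective (\cite{Ma}, \cite[Theorem 2.8]{KL}).
Fix an embedding $X\subset\PP^N$, and let $\omega=dd^c\log\|w\|^2$ be
the Fubini--Study form, where $w$ denotes the homogeneous coordinates.
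Since $\pi$ is a holomorphic map to $\PP^N$, the form $\pi^*\omega$ is
smooth on all of $M$. We denote its class by $\eta\in V$. We have
$\eta^{n+1}=0$, hence $q(\eta,\eta)=0$ by \eqref{eq:fujiki}.

Let $X_0$ be the set of smooth points of $X$ which are regular values of
$\pi$. It is non-empty and Zariski open, hence connected. Null sets in
$X$ are understood with respect to the image of the measure on $M$. This
image has a smooth positive density on $X_0$, and gives no mass to
$X\setminus X_0$.

Let $F$ be a fiber over $X_0$. Replace $a$ by $a+s\eta$ in
\eqref{eq:fujiki} and compare the coefficients of $s^n$: this gives
$\binom{2n}{n}\int_M a^n\eta^n=2^nc\,q(a,\eta)^n$. Integration along the
fibers gives $\int_M a^n\eta^n=\int_{X_0}\omega^n\cdot\int_F a^n$.
Therefore, for some $C>0$,
\begin{equation}\label{eq:fiber}
\int_F a^n=C\,q(a,\eta)^n\qquad\text{for all }a\in H^2(M,\R).
\end{equation}

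\subsection{The torus action and the translation vector}

By the holomorphic Arnold--Liouville theorem, every point of $X_0$ lies
in a coordinate ball $U\subset X_0$ over which there is a biholomorphism
\begin{equation}\label{eq:chart}
\pi^{-1}(U)\cong(U\times\CC^n)/\!\sim,\qquad
(u,z)\sim(u,z+\Pi(u)m),\quad m\in\Z^{2n}.
\end{equation}
Here $\Pi(u)$ is an $n\times 2n$ matrix, holomorphic in $u$, which
defines an $\R$-linear isomorphism $\R^{2n}\to\CC^n$.\footnote{The
Hamiltonian vector fields of the coordinates on $U$ commute and
trivialize the tangent bundles of the fibers. Their flows, applied to a
local section, give the map $U\times\CC^n\to\pi^{-1}(U)$. The periods are
holomorphic by the implicit function theorem.} The compact group
$T:=\R^{2n}/\Z^{2n}$ acts smoothly on $\pi^{-1}(U)$ by
\[
\tau_\theta(u,z)=(u,z+\Pi(u)\theta),\qquad\theta\in T.
\]
Its orbits are the fibers of $\pi$, and \emph{each $\tau_\theta$ is
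holomorphic}.

Automorphisms of complex tori are affine. Hence an automorphism $p$
preserving $\pi$ is given in \eqref{eq:chart} by
$(u,z)\mapsto(u,A(u)z+b(u))$, with $A$ and $b$ holomorphic. The real
operator $\Pi(u)^{-1}A(u)\Pi(u)$ is an integer matrix, so it does not
depend on $u$. As $X_0$ is connected, the linear part of $p$ has the
same order on all fibers over $X_0$. When this order is 1, we call $p$ a
{\bf fiberwise translation}.

\begin{definition}[cf.\ {\cite[\S 1.2]{AC}}]
The {\bf translation vector} of a fiberwise translation $p$ is the real
analytic map $t:U\to\R^{2n}$, $t(u)=\Pi(u)^{-1}b(u)$. Thus
\[
p(u,z)=(u,z+\Pi(u)t(u)).
\]
\end{definition}

Intrinsically, $t(u)$ represents an element of $H_1(F,\R)/H_1(F,\Z)$,
where $F=\pi^{-1}(u)$. A change of chart therefore replaces $t$,
locally, by $Lt+m$ with $L\in GL(2n,\Z)$ and $m\in\Z^{2n}$. In
particular, the rank of $dt$ is well defined at each point of $X_0$.

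\begin{remark}[Kronecker's theorem]\label{rem:kron}
If $\theta\in\R^{2n}$ satisfies $\langle m,\theta\rangle\notin\Z$ for
all non-zero $m\in\Z^{2n}$, then the translation of $T$ by $\theta$ is
ergodic for the Haar measure, and all its orbits are dense.
\end{remark}

\section{Parabolic automorphisms and Lagrangian fibrations}

From now on, $p$ is a parabolic automorphism of $M$ preserving a
Lagrangian fibration $\pi:M\to X$. Note that $p^*\eta=\eta$.

\subsection{The action on cohomology and on the fibers}

Parabolicity is used only through the following lemma.

\begin{lemma}\label{lem:cobound}
There is a class $a\in V$ with $p^*a-a=\eta$.
\end{lemma}

\begin{proof}
Let $e\in V$ be fixed by $p^*$. For every $s\in\R$ the vector $e+s\eta$
is fixed as well, so its square $q(e,e)+2s\,q(e,\eta)$ is non-positive.
This forces $q(e,\eta)=0$. Thus $\eta\in\ker(p^*-1)^\perp$. Since $p^*$
is an isometry of a non-degenerate form,
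$\ker(p^*-1)^\perp=\im(p^*-1)$.
\end{proof}

\begin{lemma}\label{lem:transl}
Some power $p^k$, $k\geq1$, is a fiberwise translation.
\end{lemma}

\begin{proof}
Let $F$ be a fiber over $X_0$, let $A$ be the linear part of $p|_F$, and
let $\kappa$ be a K\"ahler class on $M$. The class $\kappa|_F$ is
represented by a translation-invariant K\"ahler form $h$, and
$p^*\kappa|_F$ is represented by $A^*h$. Since
$q(p^*\kappa,\eta)=q(\kappa,\eta)$, formula \eqref{eq:fiber} gives
\[
\int_F(\lambda h-A^*h)^n=(\lambda-1)^n\int_F h^n
\qquad\text{for all }\lambda\in\R.
\]
The left hand side equals $\prod_j(\lambda-\lambda_j)\int_F h^n$, where
the $\lambda_j$ are the eigenvalues of the Hermitian form $A^*h$ with
respect to $h$. So all $\lambda_j$ equal 1, and $A^*h=h$. A unitary
operator preserving a lattice has finite order. We have seen that this
order does not depend on $F$.
\end{proof}

\subsection{The main theorem and ergodicity}\label{sub:ergodic}

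Part (ii) of the next statement contains Theorem A. Parts (i) and (iii)
were first proved in this generality in \cite{AC}.

\begin{theorem}\label{thm:main}
Let $k$ be as in Lemma \ref{lem:transl}, and let $t$ be the translation
vector of $p^k$.
\begin{description}
\item[(i)] The differential $dt$ is invertible on a dense open subset of
$X_0$.
\item[(ii)] There is a set $R\subset X_0$, with meagre and null
complement in $X$, such that for each $x\in R$ the action of $p$ on the
torus $\pi^{-1}(x)$ is ergodic and has all orbits dense.
\item[(iii)] The points $x$ such that $p$ has finite order on
$\pi^{-1}(x)$ are dense in $X$.
\end{description}
\end{theorem}

The proof is given in Section \ref{sec:proof}. We first deduce the
ergodicity statement.

\begin{proof}[Proof of Theorem B]
Let $\pi_i:M\to X_i$ be the two fibrations and $\eta_i$ their classes.
These classes are isotropic and not proportional, so the signature of
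$q$ on $V$ gives $q(\eta_1,\eta_2)\neq0$. By \eqref{eq:fiber},
$\int_F\eta_2^n\neq0$ for a general fiber $F$ of $\pi_1$, whence
$\pi_2(F)=X_2$. It follows that $\Psi=(\pi_1,\pi_2):M\to X_1\times X_2$
is surjective. Its source and target have the same dimension, so it maps
null sets to null sets.

Let $E\subset M$ be measurable and invariant under $p_1$ and $p_2$. By
Theorem \ref{thm:main} (ii) and Fubini's theorem, for each $i$ the set
$E$ agrees up to a null set with $\pi_i^{-1}(E_i)$, for some measurable
$E_i\subset X_i$. Then $\Psi^{-1}(E_1\times(X_2\setminus E_2))$ is null,
and so is its image $E_1\times(X_2\setminus E_2)$. Hence $E_1$ or
$X_2\setminus E_2$ is null, that is, $E$ or $M\setminus E$ is null.

For the last assertion, suppose that an element $g$ of the subgroup
moves the line $\R\eta$. Apply the above to $p$ and $g^{-1}pg$, which
preserve $\pi$ and $\pi\circ g$.
\end{proof}

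\section{Averaging and the maximum principle}\label{sec:proof}

\subsection{Bounded functions on the base}

\begin{lemma}\label{lem:max}
Let $\varphi:X_0\to\R$ be smooth and bounded. Then $\omega+dd^c\varphi$
is positive definite at some point of $X_0$.
\end{lemma}

\begin{proof}
Choose a homogeneous polynomial $P$ of degree $d\geq1$ which vanishes on
$X\setminus X_0$ but not on all of $X$. On
$W:=X\setminus\{P=0\}\subset X_0$ consider the smooth function
\[
\rho=\log\|w\|^2-\tfrac1d\log|P(w)|^2 .
\]
It satisfies $dd^c\rho=\omega$, and its sublevel sets are compact. Since
$\varphi$ is bounded, $\varphi+\rho/2$ attains its minimum at some
$x\in W$. At this point $dd^c\varphi+\omega/2\geq0$, so
$\omega+dd^c\varphi\geq\omega/2>0$.
\end{proof}

\subsection{A point where the translation vector has maximal rank}

\begin{proposition}\label{prop:key}
Let $f\in\Aut(M)$ be a fiberwise translation with translation vector
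$t$. Suppose that $f^*a-a=\eta$ for some $a\in V$. Then $dt$ is
invertible at some point of $X_0$.
\end{proposition}

\begin{proof}
{\bf Step 1: the choice of the point.}
Represent $a$ by a smooth closed real $(1,1)$-form $\alpha$. By the
$dd^c$-lemma on the compact K\"ahler manifold $M$, there is a smooth
function $\psi:M\to\R$ with
\begin{equation}\label{eq:ddc}
f^*\alpha-\alpha=\pi^*\omega+dd^c\psi .
\end{equation}
For $u\in X_0$, let $\varphi(u)$ be the integral of $\psi$ over the
torus $\pi^{-1}(u)$ against its translation-invariant probability
measure. This defines a function on the whole of $X_0$, with
$|\varphi|\leq\max_M|\psi|$. It is smooth, because in a chart
\eqref{eq:chart} we have
$\varphi(u)=\int_T\psi(u,\Pi(u)\theta)\,d\theta$. By Lemma
\ref{lem:max}, the form
\[
\beta:=\omega+dd^c\varphi
\]
is positive definite at some point $x\in X_0$. Fix a chart
\eqref{eq:chart} with $x\in U$.

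\medskip\noindent
{\bf Step 2: averaging.}
For a form $\gamma$ on $\pi^{-1}(U)$, let
$\gamma_T:=\int_T\tau_\theta^*\gamma\,d\theta$; this form is
$T$-invariant. The maps $\tau_\theta$ are holomorphic, commute with $f$,
and preserve $\pi$. Hence averaging commutes with $dd^c$ and with $f^*$,
and does not change $\pi^*\omega$. Also, $\psi_T=\pi^*\varphi$. The
average of \eqref{eq:ddc} is therefore
\begin{equation}\label{eq:avg}
f^*\alpha_T-\alpha_T=\pi^*\beta .
\end{equation}

\medskip\noindent
{\bf Step 3: evaluation at a fixed point.}
Consider the holomorphic automorphism $g:=\tau_{-t(x)}\circ f$ of
$\pi^{-1}(U)$. As $\alpha_T$ is $T$-invariant, \eqref{eq:avg} gives
$g^*\alpha_T-\alpha_T=\pi^*\beta$. In coordinates,
\[
g(u,z)=\bigl(u,\;z+\Pi(u)(t(u)-t(x))\bigr).
\]
So $g$ fixes the point $y=(x,0)$, and for a real tangent vector $v$ to
$U$ at $x$,
\[
dg_y(v,0)=\bigl(v,\;\Pi(x)\,dt_x(v)\bigr).
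\]
Suppose that $dt_x(v)=0$. Then $dg_y$ fixes $\xi:=(v,0)$. Being complex
linear, it also fixes $I\xi$. Consequently
\[
\beta_x(v,Iv)=(g^*\alpha_T-\alpha_T)_y(\xi,I\xi)=0 .
\]
Since $\beta_x$ is positive definite, $v=0$. Thus $dt_x$ is an injective
map between real vector spaces of dimension $2n$, and so it is
invertible.
\end{proof}

\subsection{Density of orbits}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a$ be given by Lemma \ref{lem:cobound}. Then $(p^k)^*a-a=k\eta$, so
Proposition \ref{prop:key} applies to $f=p^k$ and the class $a/k$. Hence
the closed set $Z\subset X_0$ where $dt$ is not invertible is different
from $X_0$. Locally, $Z$ is the zero set of the real analytic function
$\det dt$. By the identity theorem its interior is closed in $X_0$, and
since $X_0$ is connected, this interior is empty. This proves (i).

Cover $X_0$ by countably many balls $U$ as in \eqref{eq:chart}. By (i),
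for each non-zero $m\in\Z^{2n}$ the real analytic function
$\langle m,t\rangle$ is non-constant on $U$. Therefore each of the
countably many sets
\[
\{u\in U:\ \langle m,t(u)\rangle=j\},\qquad
m\in\Z^{2n}\setminus\{0\},\quad j\in\Z,
\]
is null and nowhere dense, as is $X\setminus X_0$. Let $R$ be the
complement in $X$ of all these sets. For $x\in R$, Remark \ref{rem:kron}
shows that $p^k$ is ergodic on $\pi^{-1}(x)$ and that all its orbits
there are dense. The same is then true for $p$, which proves (ii).

Finally, $t$ is a local diffeomorphism on $U\setminus Z$, so
$t^{-1}(\Q^{2n})$ is dense in $U$. Over each point of this set, $p^k$ is
a translation of finite order. This proves (iii).
\end{proof}

\end{document}
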